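\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tuple}{\vec}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\D}{\mathbf D}
\newcommand{\Br}{\mathbf B}
\newcommand{\DD}{\mathcal D}
\newcommand{\cneg}{{\sim}}
\newcommand{\pat}{\mathrm{Pat}}
\newcommand{\lev}{\mathrm{Lev}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}
\title{Axiomatizable First Order Dependencies:\\ A Lindstr\"om Theorem and its Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Axiomatizable First Order Dependencies}
\institute{}
\maketitle

\begin{abstract}
In Team Semantics, First Order Logic can be extended by atoms that state dependencies between variables. The best known of the resulting logics have no complete proof system, while the strongly first order atoms add nothing to what sentences can express. This work asks whether anything lies in between. For domain independent first order atoms that are closed under unions of chains, a class that contains all domain independent disjunctive embedded dependencies with inequalities, nothing does: either the logic is equivalent to First Order Logic, or its entailment relation is $\Pi^1_2$-hard and not compact. The same holds for all domain independent first order atoms if their negations are available too. In general, however, something does. We exhibit a domain independent first order atom of arity four whose logic defines a non-Borel class of countable models, and yet is compact and completely axiomatizable.
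\end{abstract}

\section{Introduction}
Team Semantics \cite{hodges97} evaluates formulas on sets of assignments, called \emph{teams}. It agrees with Tarski's semantics on First Order Logic, but it also gives a meaning to atoms that compare the assignments of a team with each other. Functional dependence \cite{vaananen07}, independence \cite{gradel13}, inclusion and exclusion \cite{galliani12} are the standard examples. Each of them is a first order property of relations. Nevertheless each of them takes the logic beyond First Order Logic, because the rules for disjunction and existential quantification ask for the existence of teams.

Galliani has studied the atoms for which this does not happen, which he calls \emph{strongly first order}. He characterized them among the relativizable atoms that are downwards closed \cite{galliani19}, and among the domain independent ones that are union closed \cite{galliani22} or are disjunctive embedded dependencies \cite{galliani25}. In \cite{galliani21} he characterized the relativizable atoms that are strongly first order together with their negations. One motive of this programme is to find out how much can be added to First Order Logic before it becomes irreversibly second order \cite{galliani22}.

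The most serious loss in that passage is the Completeness Theorem. Validity in Dependence Logic is as hard as validity in full Second Order Logic \cite{vaananen07}. Complete proof systems have therefore been given for first order consequences only \cite{kontinen13,hannula15}, for a semantics in the style of Henkin \cite{galliani12b}, or for logics whose sentences are all equivalent to first order ones \cite{kontinen19,luck18}. This work addresses the following question: can a first order dependency increase the expressive power of First Order Logic and still leave it axiomatizable? Lindstr\"om's theorems \cite{lindstrom69} suggest that it cannot. They do not apply, however, because these logics are not closed under negation and a sentence may be false in uncountable models only.

There are two main results. Theorem \ref{thm:lindstrom} shows that a Lindstr\"om theorem does hold for a class of atoms that includes all the examples above. If the atoms are first order, domain independent and closed under unions of chains, then being strongly first order, being axiomatizable and having a compact entailment relation are one and the same property, and when it fails entailment is $\Pi^1_2$-hard. For downwards closed atoms the failure is even exactly as bad as for Second Order Logic. If the atoms come with their negations, as in \cite{galliani21}, closure under chains need not be assumed.

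Theorem \ref{thm:branch} shows that in general the answer to the question is positive. There is a domain independent atom $\Br$, defined by an implication between database dependencies, such that First Order Logic with $\Br$ can say that a countable tree has an infinite branch, and such that its entailment relation is compact and recursively enumerable. To our knowledge, this is the first example of a first order dependency that is axiomatizable without being strongly first order. The example builds on Shelah's discovery that quantification over the branches of trees is compatible with compactness \cite{shelah78}. The difficulty is to obtain such quantification, and no more, from a first order atom that can be used any number of times, on teams that need not describe trees at all.

\section{Preliminaries}
\subsection{Notation}
The domain of a model $\M$ is $M$, and $\FO$ is First Order Logic. \emph{Definable} means first order definable with parameters. Two relations are \emph{isomorphic} if a bijection between the sets of elements occurring in them maps one onto the other. A \emph{conjugate} of a relation over $\M$ is its image under an automorphism of $\M$.

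We use two facts about recursive saturation \cite{barwise76}. Every model over a finite signature is elementarily equivalent to a countable recursively saturated one. In such a model, and in each of its reducts, every finite partial elementary map extends to an automorphism.

\subsection{Team Semantics}
We follow the conventions of \cite{galliani21}. Formulas are in Negation Normal Form. A team $X$ is a set of assignments with a common finite domain, and $X(\tuple x) = \{s(\tuple x) : s \in X\}$. A $k$-ary \emph{dependency} $\D$ is a class of models $(M,R)$, with $R \subseteq M^k$, that is closed under isomorphisms \cite{kuusisto15}.

\begin{definition}[Team Semantics]
Let $\DD$ be a family of dependencies. The logic $\FO(\DD)$ extends $\FO$ with the atoms $\D\tuple x$, for $\D \in \DD$, and has the following rules.
\begin{description}
\item[TS-lit:] For a first order literal $\alpha$, $\M \models_X \alpha$ iff every $s \in X$ satisfies $\alpha$.
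\item[TS-$\D$:] $\M \models_X \D\tuple x$ iff $(M, X(\tuple x)) \in \D$.
\item[TS-$\wedge$:] $\M \models_X \psi_1 \wedge \psi_2$ iff $\M \models_X \psi_1$ and $\M \models_X \psi_2$.
\item[TS-$\vee$:] $\M \models_X \psi_1 \vee \psi_2$ iff $X = Y \cup Z$ with $\M \models_Y \psi_1$ and $\M \models_Z \psi_2$.
\item[TS-$\exists$:] $\M \models_X \exists v \psi$ iff $\M \models_Y \psi$ for some $Y = \{s[a/v] : s \in X, a \in H(s)\}$, where each $H(s)$ is a nonempty subset of $M$.
\item[TS-$\forall$:] $\M \models_X \forall v \psi$ iff $\M \models_Y \psi$ for $Y = \{s[a/v] : s \in X, a \in M\}$.
\end{description}
A sentence is true in $\M$ if it is satisfied by the team $\{\emptyset\}$.
\end{definition}

A dependency $\D$ is \emph{first order} if it is the class of models of a first order sentence $\D(R)$. It is \emph{domain independent} if whether $(M,R) \in \D$ depends on $R$ alone, and then we write $R \in \D$. \emph{All dependencies in this work are first order and domain independent.} The complement of $\D$ is written $\cneg\D$.

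One kind of sentence will be enough for all our lower bounds. Given relations $G$ and $C$, we write $G_i = \{\tuple a : (i,\tuple a) \in G\}$ and $C_u = \{i : (u,i) \in C\}$.

\begin{proposition}\label{prop:cover}
For dependencies $\D_1, \ldots, \D_r$, the \emph{covering sentence}
\[
\forall u \exists i \Bigl( Cui \wedge \bigwedge_{o=1}^r \forall \tuple x \bigl(\lnot G^o i \tuple x \vee (G^o i \tuple x \wedge \D_o \tuple x)\bigr)\Bigr)
\]
is true if and only if some $J \subseteq \bigcup_u C_u$ meets every $C_u$ and is such that $\bigcup_{i \in J} G^o_i \in \D_o$ for all $o$.
\end{proposition}
\begin{proof}
The choice made at $\exists i$ assigns to each $u$ a nonempty subset of $C_u$. The unions of such choices are exactly the sets $J \subseteq \bigcup_u C_u$ that meet every $C_u$. Each disjunction can be split in only one way, and the team that reaches $\D_o \tuple x$ gives $\tuple x$ the set of values $\bigcup_{i \in J} G^o_i$. \qed
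\end{proof}

\subsection{Strongly First Order and Axiomatizable Dependencies}
\begin{definition}
A family $\DD$ of dependencies is
\begin{itemize}
\item \emph{strongly first order} if every sentence of $\FO(\DD)$ is equivalent to a first order sentence;
\item \emph{doubly strongly first order} if $\DD \cup \{\cneg\D : \D \in \DD\}$ is strongly first order;
\item \emph{axiomatizable} if the relation $\psi \models \phi$ between sentences of $\FO(\DD)$ is recursively enumerable;
\item \emph{compact} if $\Gamma \models \phi$ implies $\Gamma_0 \models \phi$ for some finite $\Gamma_0 \subseteq \Gamma$, for all sets $\Gamma \cup \{\phi\}$ of sentences of $\FO(\DD)$.
\end{itemize}
In statements about computability, $\DD$ is assumed to be given by a recursively enumerable set of sentences $\D(R)$.
\end{definition}

Compactness in this sense is stronger than compactness for satisfiability, which all these logics inherit from Existential Second Order Logic. Nothing is lost by considering only sentences, since entailment between formulas $\psi(\tuple x)$ amounts to entailment between the sentences $\forall \tuple x(\lnot R\tuple x \vee (R\tuple x \wedge \psi))$, for a new symbol $R$.

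\begin{definition}
A dependency $\D$ is \emph{chain closed} if $\bigcup_n R_n \in \D$ whenever $R_0 \subseteq R_1 \subseteq \cdots$ are in $\D$. It is \emph{anchored} if every $R \in \D$ has an \emph{anchor}, that is, a finite $F \subseteq R$ such that $R' \in \D$ whenever $F \subseteq R' \subseteq R$.
\end{definition}

A \emph{disjunctive embedded dependency with inequalities} is a sentence of the form $\forall \tuple x (\alpha \rightarrow \bigvee_j \exists \tuple y \alpha_j)$, where $\alpha$ and the $\alpha_j$ are conjunctions of relational atoms, equalities and inequalities. Such dependencies are clearly chain closed, and they include the functional dependence, independence, inclusion, exclusion and anonymity atoms \cite{galliani25}. Union closed dependencies are chain closed too. Downwards closed dependencies are anchored, and they are also chain closed: being domain independent they are preserved by substructures, and so they are universal by the {\L}o\'s--Tarski Theorem.

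\subsection{Definable Strategies}
\begin{definition}[Strategy]
A \emph{strategy} for a sentence $\phi$ in $\M$ assigns a team $X_\eta$ to every occurrence $\eta$ of a subformula. We require that $X_\phi = \{\emptyset\}$, that the teams of the immediate subformulas of $\eta$ arise from $X_\eta$ in a way allowed by the rule for $\eta$, and that every first order literal is satisfied by its team.

Let $\D_1\tuple x_1, \ldots, \D_r \tuple x_r$ be the occurrences of dependency atoms in $\phi$. The \emph{output} of the strategy is the tuple $T = (T_1, \ldots, T_r)$, where $T_o$ is the set of values of $\tuple x_o$ in the team of the $o$-th occurrence. A tuple $T$ is \emph{good} if $T_o \in \D_o$ for all $o$, and a strategy is \emph{winning} if its output is good.
\end{definition}

Thus $\phi$ is true if and only if it has a winning strategy. We also regard a tuple $T$ as the set of \emph{facts} $(o,\tuple a)$ with $\tuple a \in T_o$. The conjugates of a strategy are strategies. So is the union of two strategies, taken occurrence by occurrence, and its output is the union of their outputs. A strategy is \emph{definable} if all of its teams are; these are the teams available in the least general models of \cite{galliani12b}.

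\begin{lemma}\label{lem:largest}
Let $B$ be a definable set of facts that contains the output of some strategy. Then there is a largest strategy whose output is contained in $B$, and it is definable. We write $B^\circ$ for its output.
\end{lemma}
\begin{proof}
Let $\eta^B$ be the first order formula obtained from $\eta$ by replacing each $\D_o \tuple x_o$ with a definition of $B_o \tuple x_o$. If a strategy has its output in $B$, then by induction on $\eta$ every assignment in its team for $\eta$ satisfies $\eta^B$. In particular $\phi^B$ is true. Now define teams from the root down. At $\wedge$ and $\forall$ there is no choice. At $\psi_1 \vee \psi_2$ pass to $\psi_j$ all the assignments that satisfy $\psi_j^B$, and at $\exists v \psi$ choose all the values that satisfy $\psi^B$. This gives a definable strategy with output in $B$, and it contains every other one. \qed
\end{proof}

Let $W_\phi$ be the first order sentence saying that certain new relation symbols form a winning strategy for $\phi$. For each choice of first order formulas, one for each occurrence of a subformula, there is a first order sentence $\theta$ saying that for some parameters these formulas define a winning strategy. Let $\Theta(\phi)$ be the set of these sentences. Each of them entails $\phi$, and $\phi$ has a definable winning strategy in $\M$ exactly when $\M$ satisfies one of them.

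\begin{proposition}\label{prop:definable}
If every sentence of $\FO(\DD)$ has a definable winning strategy in each of its models, then $\DD$ is strongly first order, axiomatizable and compact.
\end{proposition}
\begin{proof}
The theory $\{W_\phi\} \cup \{\lnot\theta : \theta \in \Theta(\phi)\}$ is inconsistent, so $\phi$ is equivalent to a finite disjunction of members of $\Theta(\phi)$. Such a disjunction can be found effectively by searching for a proof of the inconsistency. \qed
\end{proof}

\section{A Lindstr\"om Theorem for Chain Closed Dependencies}
We will show that a chain closed family either satisfies the hypothesis of Proposition \ref{prop:definable} or has the following property.

\begin{definition}
A family $\DD$ \emph{tests well-orders} if there are a first order sentence $\beta$ and a sentence $\phi$ of $\FO(\DD)$ such that
\begin{enumerate}
\item in every model of $\beta$, the relation $<$ linearly orders a set $I$, and $\phi$ is true if and only if $(I,<)$ is not a well-order;
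\item every nonempty linear order is isomorphic to $(I,<)$ in some model of $\beta$.
\end{enumerate}
\end{definition}

It is essential here that $\beta$ is a single sentence and that the first condition covers models of every cardinality.

\begin{proposition}\label{prop:hard}
If $\DD$ tests well-orders, then it is neither compact nor strongly first order, and entailment in $\FO(\DD)$ is $\Pi^1_2$-hard.
\end{proposition}
\begin{proof}
The set $\{\beta\} \cup \{Ic_n \wedge c_{n+1} < c_n : n \in \mathbb N\}$ entails $\phi$, and no finite subset of it does. Hence $\DD$ is not compact and $\phi$ is not equivalent to a first order sentence.

Every $\Sigma^1_2$ set of numbers has the form $\{e : {\prec_e^X} \text{ is a well-order for some } X \subseteq \mathbb N\}$, where $\prec_e^X$ is a linear order of $\mathbb N$ that is arithmetically defined from $e$ and $X$. Using new symbols, let $\psi_e$ say that an initial segment $N$ of $(I,<)$ is, with the order $<$, the nonnegative part of a discretely ordered ring, that $X \subseteq N$, and that a function embeds $(N, \prec_e^X)$ into $(I,<)$. If $(I,<)$ is a well-order then $N$ is standard. Therefore $e$ is in the given set if and only if $\beta \wedge \psi_e \not\models \phi$. \qed
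\end{proof}

The first lemma needs no closure assumption. Alternating chains of relations were used by Galliani to show that a dependency is not strongly first order \cite{galliani21,galliani22}. What we add is that finitely many axioms about the chain suffice to decide the membership of all its unions.

\begin{lemma}\label{lem:chain}
A dependency that is not anchored tests well-orders.
\end{lemma}
\begin{proof}
Let $R \in \D$ have no anchor, and let $A$ be a domain for $R$. We first show that every $(A',R') \equiv (A,R)$ has an elementary extension $(A'',R'')$ with a relation $Q \notin \D$ such that $R' \subseteq Q \subseteq R''$. Add to the elementary diagram of $(A',R')$ the sentences $Q\tuple a$ for $\tuple a \in R'$, and the sentences saying that $Q \subseteq R$ and $\lnot\D(Q)$. Consider a finite part of this theory, enlarged so that it contains $R\tuple a$ whenever it contains $Q\tuple a$. Its diagram part can be satisfied in $(A,R)$. The finitely many tuples that must be in $Q$ then lie in $R$ and do not form an anchor, so a suitable $Q$ exists. The claim follows by compactness.

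Let $\Phi$ be the set of subformulas of $\D(R)$. Let $\beta$ say that $(I,<)$ is a nonempty linear order, indexing structures $(A_i,R_i)$ and relations $Q_i$ such that, for all $i<j$ in $I$ and all $l \in I$,
\begin{itemize}
\item $(A_l,R_l) \models \D(R)$, $R_l \subseteq Q_l$ and $Q_l \notin \D$;
\item $Q_j \subseteq R_i$, and $(A_j,R_j)$ is a substructure of $(A_i,R_i)$ that agrees with it on all formulas in $\Phi$ with parameters from $A_j$.
\end{itemize}
By iterating the claim we get models of $\beta$ for all finite orders. By compactness every linear order embeds into some $(I,<)$, and $\beta$ stays true if $I$ is replaced by a nonempty subset.

By Proposition \ref{prop:cover}, with $C_u = I$ for all $u$, there is a sentence $\phi$ saying that $\bigcup_{i \in J} Q_i \in \D$ for some nonempty $J \subseteq I$. If $J$ has a least element $i$, this union is $Q_i \notin \D$. If $J$ is an infinite descending sequence, the union is $\bigcup_{i \in J} R_i$. The proof of the Elementary Chain Theorem, restricted to $\Phi$, shows that this relation is in $\D$. So $\phi$ holds exactly when $(I,<)$ is not a well-order. \qed
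\end{proof}

We turn to anchored dependencies. For a relation or a set of facts $U$, let $\pat_n(U)$ be the set of isomorphism types of the subsets of $U$ with at most $n$ members. Isomorphisms of sets of facts preserve the labels $o$.

\begin{lemma}\label{lem:patterns}
If $\D$ is anchored and chain closed, there is an $n$ such that whether $R \in \D$ depends only on $\pat_n(R)$.
\end{lemma}
\begin{proof}
Let $R \in \D$ and $R' \notin \D$ be countable, and suppose that they have the same finite subsets up to isomorphism. Every finite subset of $R$ extends to a finite subset of $R$ that is in $\D$, by adding an anchor. Every finite subset of $R'$ extends to a finite subset of $R'$ that is not in $\D$. Otherwise $R'$ would be the union of a chain of members of $\D$.

Using these two facts alternately, we build an increasing chain of finite relations, each isomorphic to a subset of $R$, whose terms are alternately in $\D$ and not in $\D$. Its union is in $\D$ by chain closure. The anchor of the union lies in some term, and so all later terms are in $\D$, a contradiction.

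By the L\"owenheim--Skolem Theorem, any two models that agree on all the sentences ``$R$ has a subset isomorphic to $P$'', for $P$ finite, agree on $\D(R)$. By compactness, $\D(R)$ is a Boolean combination of finitely many such sentences. \qed
\end{proof}

The next lemma is the main step. It extracts, from any failure of definability, a set of independent binary choices. Configurations of disjoint copies over a common part also play a role in \cite{galliani25}.

\begin{lemma}\label{lem:choices}
Let all members of $\DD$ be anchored and chain closed. Suppose that some sentence of $\FO(\DD)$ has a model in which none of its winning strategies is definable. Then there are finite sets of facts $F$, $P$, $Q$ and a finite set $K$, containing all the elements that occur in $F$, with the following property. Let $(P_i,Q_i)_{i \in I}$ be copies of $(P,Q)$ obtained by renaming the elements outside $K$ with pairwise disjoint sets of new elements. Then, for all $X, Y \subseteq I$,
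\begin{equation}\label{eq:choices}
F \cup \bigcup_{i \in X} P_i \cup \bigcup_{i \in Y} Q_i \text{ is good} \quad\Longleftrightarrow\quad X \cap Y = \emptyset .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the model $\M$ is countable. Let $T$ be the output of a winning strategy. By Lemma \ref{lem:patterns}, fix $n$ such that the goodness of a set of facts $U$ depends only on $\pat(U) := \pat_n(U)$. There are only finitely many possible values of $\pat(U)$.

Among the sets $B^\circ$ with $B \supseteq T$ definable, choose one, $V$, for which $\Pi = \pat(V)$ is minimal under inclusion. This $V$ is the output of a definable strategy, so it is not good. If $B$ is definable and $T \subseteq B \subseteq V$, then $B^\circ \subseteq B \subseteq V$, and so $\pat(B) = \Pi$ by minimality.

\emph{Step 1: a sunflower.} Write $M$ as the union of finite sets $A_0 \subseteq A_1 \subseteq \cdots$. Say that two facts are \emph{alike over} a set $A$ if an isomorphism that fixes $A$ pointwise maps one to the other. Let $B_i$ be the set of facts in $V$ that are alike over $A_i$ to a fact in $T$. Then $B_i$ is definable and contains $T$, so $\pat(B_i) = \Pi$. Fix a finite $T' \subseteq T$ with $\pat(T') = \pat(T)$. Choose finite sets $E_i$ of bounded size with $T' \subseteq E_i \subseteq B_i$ and $\pat(E_i) = \Pi$.

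By Ramsey's Theorem we can pass to a subsequence in which the $E_i$ are copies of one another over a finite set $C$, and are pairwise disjoint in their elements outside $C$. Let $E$ be their common part, consisting of the facts with all entries in $C$. Then $T' \subseteq E$, and $E \subseteq T$ because $C \subseteq A_i$ for large $i$. Let $z_i^1, \ldots, z_i^m$ be the remaining facts of $E_i$, listed in corresponding order.

We claim that for every $j \leq m$ and every finite $A \supseteq C$, some fact $w \in T$ is alike to the $z_i^j$ over $C$ and has no entry in $A \setminus C$. Indeed, take $i$ so large that $A \subseteq A_i$ and that no element of $A \setminus C$ occurs in $E_i$. Since $z_i^j \in B_i$, it is alike over $A_i$ to some $w \in T$, and this $w$ is as required.

A \emph{flower} is a set of facts consisting of $E$ and any number of \emph{petals}. A petal of \emph{type} $S \subseteq \{1, \ldots, m\}$ is a copy over $C$ of $\{z_i^j : j \in S\}$, and different petals share no elements outside $C$. The value of $\pat$ on a flower depends only on how many petals of each type it has, counted up to $n$.

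If all petals of a flower have at most one fact, then by the claim each of its finite subsets embeds into $T$. Since the flower contains $T'$, it has the same patterns as $T$ and is good. On the other hand, every finite subset of any flower embeds into $\bigcup_i E_i \subseteq V$. So a flower with a petal of type $\{1, \ldots, m\}$ has the set of patterns $\Pi$, and it is not good.

\emph{Step 2: two options.} For a set $\mathcal Z$ of types, let $U(\mathcal Z)$ be a flower with exactly $n$ petals of each type in $\mathcal Z$ and no others. Start from the types with at most one element, and add the other types one at a time, in order of size. By Step 1, at some point $U(\mathcal Z)$ is good and $U(\mathcal Z \cup \{S\})$ is not. Here $|S| \geq 2$ and $\mathcal Z$ contains all proper subsets of $S$.

Let $j < n$ be the largest number such that $U(\mathcal Z)$ stays good when $j$ petals of type $S$ are added, and let $F$ be the resulting flower. Let $K$ consist of $C$ and the elements occurring in $F$. Split a new petal of type $S$ into two nonempty parts $P$ and $Q$. If $X \cap Y = \emptyset$, the flower in (\ref{eq:choices}) adds to $F$ only petals with types in $\mathcal Z$, so it has the same patterns as $F$ and is good. If $X \cap Y \neq \emptyset$, it has more than $j$ petals of type $S$, and it is not good by the choice of $j$. \qed
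\end{proof}

\begin{lemma}\label{lem:exclusion}
Under the hypotheses of Lemma \ref{lem:choices}, $\DD$ tests well-orders, and validity in full Second Order Logic is many-one reducible to entailment in $\FO(\DD)$.
\end{lemma}
\begin{proof}
A single first order sentence can say that the model contains copies $(P_i,Q_i)_{i \in I}$ as in Lemma \ref{lem:choices}, for a nonempty set $I$: use constants for $K$ and functions on $I$ for the other elements. Let it also say that $p$ and $q$ are injections of $I$ with disjoint ranges, that $G_{p(i)} = F \cup P_i$ and $G_{q(i)} = F \cup Q_i$, and that some element is outside $I$. By (\ref{eq:choices}), the union of the sets $G_j$ over a nonempty $J \subseteq p[I] \cup q[I]$ is good if and only if $X = p^{-1}[J]$ and $Y = q^{-1}[J]$ are disjoint. We use the covering sentence with two different definitions of $C$.

First let $<$ linearly order $I$. Put $C_u = \{q(u)\} \cup \{p(j) : j < u\}$ for $u \in I$, and $C_u = p[I]$ otherwise. If $J$ witnesses the covering sentence, then $X$ is nonempty and has no least element. Conversely, any such $X$ gives the witness $p[X] \cup q[I \setminus X]$. So $\DD$ tests well-orders.

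Next let the elements $u$ of a set $U$, which is not the whole domain, code the subsets $\{i \in I : i \eps u\}$ of $I$. Put $C_u = \{p(i) : \lnot\, i \eps u\} \cup \{q(i) : i \eps u\}$ for $u \in U$, and $C_u = p[I] \cup q[I]$ otherwise. If $J$ is a witness, no $u \in U$ codes $X$. Conversely, a set $X$ without a code gives the witness $p[X] \cup q[I \setminus X]$. So the covering sentence is false exactly when every subset of $I$ has a code. It is classical that the failure of a second order sentence reduces effectively to the existence of a model of a first order sentence in which all subsets of $I$ are coded \cite{hintikka55}. \qed
\end{proof}

\begin{theorem}\label{thm:lindstrom}
Let $\DD$ be a family of domain independent first order dependencies, each of which is chain closed or has its complement in $\DD$. Then the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\DD$ is strongly first order;
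\item $\DD$ is axiomatizable;
\item $\DD$ is compact;
\item $\DD$ does not test well-orders.
\end{enumerate}
If they fail, entailment in $\FO(\DD)$ is $\Pi^1_2$-hard. If they fail and all members of $\DD$ are anchored, for instance downwards closed, then entailment in $\FO(\DD)$ is many-one equivalent to validity in full Second Order Logic.
\end{theorem}
\begin{proof}
If iv) fails then, by Proposition \ref{prop:hard}, so do i), ii) and iii), and entailment is $\Pi^1_2$-hard.

Suppose that all members of $\DD$ are anchored. Then they are all chain closed. Indeed, let $\cneg\D \in \DD$ and let the union of a chain be outside $\D$. Its anchor for $\cneg\D$ lies in some term of the chain, and this term is outside $\D$ too. If every true sentence has a definable winning strategy, then i), ii) and iii) hold by Proposition \ref{prop:definable}, and hence so does iv). If not, Lemma \ref{lem:exclusion} shows that iv) fails and that second order validity reduces to entailment. The converse reduction is immediate, since sentences of $\FO(\DD)$ translate into second order ones.

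Finally, if some member of $\DD$ is not anchored, then iv) fails by Lemma \ref{lem:chain}. \qed
\end{proof}

In particular, the notion studied in \cite{galliani21} marks the exact limit of axiomatizability when atoms can be negated.

\begin{corollary}
For any family $\DD$ of domain independent first order dependencies, $\DD \cup \{\cneg\D : \D \in \DD\}$ is axiomatizable if and only if $\DD$ is doubly strongly first order.
\end{corollary}

\section{An Axiomatizable Dependency that is not Strongly First Order}
By Lemma \ref{lem:chain} and Theorem \ref{thm:lindstrom}, such a dependency must be anchored and must not be chain closed. Ours is an implication, and the trees it talks about are described by the team itself.

Let $R$ be a relation of arity four. If $(l,t,m,u) \in R$, we call $l$ a \emph{level} of $R$ and $(l,t)$ a \emph{node} of $R$. Let $\lev(R)$ be the set of levels. The tuple $(l,t,m,u)$ should be read as ``according to the node $(l,t)$, the node at level $m$ is $(m,u)$'', except that $u = m$ means that $(l,t)$ expresses no view about level $m$.

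\begin{definition}[The Branch Atom]
A relation $R$ is \emph{regular} if it satisfies
\begin{description}
\item[R1:] if $(l,t,m,u), (l,t,m,u') \in R$ then $u = u'$;
\item[R2:] there are no $l,t,m,t'$ with $(l,t,m,m), (m,t',l,l) \in R$;
\item[R3:] for every node $(l,t)$ and every $m$, we have $m \in \lev(R)$ if and only if $(l,t,m,u) \in R$ for some $u$.
\end{description}
It is \emph{coherent} if $u = t'$ whenever $(l,t,m,u) \in R$, $u \neq m$ and $(m,t')$ is a node. The dependency $\Br$ consists of the relations that are coherent or not regular.
\end{definition}

Clearly $\Br$ is first order and domain independent, and it contains the empty relation. Any violation of R1, R2 or coherence is witnessed by a pair of tuples, and so it persists in all larger relations.

\begin{proposition}\label{prop:nonborel}
Some sentence of $\FO(\Br)$ defines a $\Sigma^1_1$-complete class of countable models. In particular, $\Br$ is not strongly first order.
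\end{proposition}
\begin{proof}
Take as domain the disjoint union of $\mathbb N$ and the set of finite sequences of numbers. For a sequence $s$ of length $n$, let
\[
G_s = \{(n,s,m,s{\restriction}m) : m \leq n\} \cup \{(n,s,m,m) : m > n\}.
\]
Given a tree $W$ of sequences, let $C_u$ be the set of sequences in $W$ of length $n$ whenever $u$ is $n$ or a sequence of length $n$. If $J \subseteq W$ has members of all lengths, then $\bigcup_{s \in J} G_s$ is regular, and it is coherent exactly when $J$ is a branch. So the covering sentence for $\Br$ is true if and only if $W$ has an infinite branch. The model depends continuously on $W$, and the set of trees with an infinite branch is $\Sigma^1_1$-complete. \qed
\end{proof}

The proof of axiomatizability has two parts. First we show that a winning strategy can be replaced by a definable one, unless some component of its output is a branch through a definable tree. Then we construct models in which all such branches are definable.

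\begin{definition}
A relation $T$ over $\M$ is a \emph{branch over $\M$} if it is regular and coherent, $\lev(T)$ is definable, and $T$ is contained in a definable relation that satisfies R1 and R2.
\end{definition}

Call a relation $U$ \emph{protected by} $B$ if $B$ is definable, $U \subseteq B$, and every relation between $U$ and $B$ is in $\Br$. A subset of a definable coherent relation is protected by it. Every relation that is not regular is protected as well, by one of the following:
\begin{itemize}
\item $M^4$, if R1 or R2 fails;
\item the set of tuples that do not begin with $l,t,m$, if the node $(l,t)$ has no tuple for the level $m$;
\item the set of tuples that do not begin with $m$, if some $(l,t,m,u)$ is present although $m$ is not a level.
\end{itemize}

The purpose of R3 is to make the next lemma true. It is what prevents the logic from speaking about paths that stop at an undefinable set of levels.

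\begin{lemma}\label{lem:nested}
If $R$, $R'$ and $R \cup R'$ are regular and $\lev(R) \neq \lev(R')$, then $R \subseteq R'$ or $R' \subseteq R$.
\end{lemma}
\begin{proof}
Say that $m \in \lev(R') \setminus \lev(R)$, and let $(l,t)$ be a node of $R$. By R3, some tuple $(l,t,m,u)$ is in $R \cup R'$, and it is not in $R$. Hence every node of $R$ is a node of $R'$, and $\lev(R) \subseteq \lev(R')$. Now let $(l,t,n,v) \in R$. By R3 for $R$ and for $R'$, some $(l,t,n,v')$ is in $R'$. By R1 for the union, $v = v'$. \qed
\end{proof}

\begin{lemma}\label{lem:conj}
Let $(\M,T)$ be countable and recursively saturated, and let $\tuple b$ be a finite tuple in $M$.
\begin{enumerate}
\item Let $\Xi$ be either coherence or the conjunction of R1 and R2. If no $\M$-definable superset of $T$ satisfies $\Xi$, then $T \cup hT$ violates $\Xi$ for some automorphism $h$ of $\M$ that fixes $\tuple b$.
\item If $\lev(T)$ is not $\M$-definable, every finite partial elementary map $p$ of $\M$ has a finite elementary extension $p'$ such that $\lev(hT) \neq \lev(T)$ for all automorphisms $h \supseteq p'$.
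\end{enumerate}
\end{lemma}
\begin{proof}
Types in this proof are types in $\M$.

1. For a finite set $\Delta$ of formulas, the tuples that have the same $\Delta$-type over $\tuple b$ as some tuple of $T$ form an $\M$-definable superset of $T$. So two of them violate $\Xi$. By recursive saturation there are tuples $\tuple z$ and $\tuple z'$ that violate $\Xi$ and have the same types over $\tuple b$ as some $\tuple w \in T$ and some $\tuple w' \in T$ respectively. Take automorphisms $g$ and $g'$ that fix $\tuple b$, with $g\tuple w = \tuple z$ and $g'\tuple w' = \tuple z'$, and let $h = g^{-1}g'$.

2. By recursive saturation, some $x \in \lev(T)$ and $y \notin \lev(T)$ have the same type over the domain of $p$. Extend $p$ to an automorphism, and let $z$ be the image of $x$. Both $p \cup \{x \mapsto z\}$ and $p \cup \{y \mapsto z\}$ are elementary. Take the former if $z \notin \lev(T)$, and the latter otherwise. \qed
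\end{proof}

\begin{lemma}\label{lem:repair}
Suppose that every branch over $\M$ is definable. Then every sentence $\phi$ of $\FO(\Br)$ that is true in $\M$ has a definable winning strategy in $\M$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a winning strategy with output $(T_1, \ldots, T_r)$. Each $T_o$ is of at least one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item it is not regular, or it has a definable coherent superset;
\item it has no definable superset that satisfies R1 and R2;
\item it is regular and coherent, it has no definable coherent superset, and $\lev(T_o)$ is not definable.
\end{enumerate}
Indeed, a member of $\Br$ of none of these kinds would be a branch, hence definable, hence of kind (a). Assign one kind to each $o$.

Restrict the signature to a finite one that contains the symbols of $\phi$ and those needed for the supersets in (a). Then replace $(\M,\sigma)$ by a countable recursively saturated model that is elementarily equivalent to it. Both steps preserve the kinds. It suffices to find a definable winning strategy in the new model, since its existence is expressed by a sentence of $\Theta(\phi)$.

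We will repeatedly replace a strategy $\rho$, initially $\sigma$, by $\rho \cup h\rho$ for an automorphism $h$ of $\M$. The intermediate strategies need not be winning. We mark some indices $o$ as \emph{finished}, initially those of kind (a), and we maintain the following conditions on the output $(U_1, \ldots, U_r)$ of $\rho$:
\begin{itemize}
\item if $o$ is finished, $U_o$ is protected by a fixed definable relation $B_o$;
\item if $o$ is unfinished and of kind (b), $U_o$ contains $T_o$;
\item if $o$ is unfinished and of kind (c), $U_o$ is a conjugate of $T_o$.
\end{itemize}
Each $h$ will fix the tuple $\tuple b$ of all parameters of the relations $B_o$ chosen so far. Then the first two conditions are preserved automatically.

Suppose that some index $o$ of kind (c) is unfinished. Lemma \ref{lem:conj} applies to conjugates of the components of the original output just as to the components themselves. By its first part, some $h_0$ fixing $\tuple b$ makes $U_o \cup h_0U_o$ incoherent. Let $p$ be a finite part of $h_0$ that fixes $\tuple b$ and produces a witnessing pair of tuples. Applying the second part once for each unfinished index $e$ of kind (c), we extend $p$ to an automorphism $h$ with $\lev(hU_e) \neq \lev(U_e)$ for all these $e$.

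By Lemma \ref{lem:nested}, each of the relations $U_e \cup hU_e$ is not regular, or is equal to $U_e$ or to $hU_e$. In the first case it is protected, and we mark $e$ as finished. In the second case it is still a conjugate of $T_e$. For $e = o$ the second case is impossible, because $U_o$ and $hU_o$ are coherent and their union is not. So after finitely many steps all indices of kind (c) are finished.

Now let $o$ be an unfinished index of kind (b). By Lemma \ref{lem:conj}, some $h$ fixing $\tuple b$ makes $T_o \cup hT_o$, and therefore $U_o \cup hU_o$, violate R1 or R2. We mark $o$ as finished, with $B_o = M^4$.

In the end all indices are finished. For $B = (B_1, \ldots, B_r)$, the strategy of Lemma \ref{lem:largest} is definable, and the $o$-th component of its output lies between $U_o$ and $B_o$. So it is winning. \qed
\end{proof}

It remains to produce enough models in which all branches are definable. Shelah \cite{shelah78} constructed models whose definable trees have no undefinable branches. Since we are free to enlarge the signature, a simpler construction by conservative extensions is enough for us. It is modelled on Schmerl's construction of rather classless models of arithmetic \cite{schmerl81}.

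Given a signature $\Sigma$, let $\Sigma^*$ be the least signature that contains $\Sigma$, a new binary symbol $\eps$, and a function symbol $f_\chi$ and a relation symbol $d_\chi$ for every $\Sigma^*$-formula $\chi(x,\tuple y)$. Let $\mathsf T^*$ consist of the universal closures of the following axioms.
\begin{description}
\item[A1:] $\chi(x,\tuple y) \rightarrow \chi(f_\chi(\tuple y), \tuple y)$.
\item[A2:] $d_\chi(\tuple y) \vee d_{\lnot\chi}(\tuple y)$, and $\bigwedge_{j \leq n} d_{\chi_j}(\tuple y_j) \rightarrow \exists x \bigwedge_{j \leq n} \chi_j(x,\tuple y_j)$.
\item[A3:] $d_\chi(y)$, where $\chi(x,y)$ is $y \eps x$.
\item[A4:] For all formulas, with parameters, that define a set $L$ and a binary relation $\rhd$: if $Y = \{v \in L : v \eps x\}$ is nonempty and $l \rhd m$ or $m \rhd l$ holds for all $l,m \in Y$, then there is an $l \in Y$ such that for every $m \in Y$ some $m' \in Y$ satisfies $l \rhd m' \rhd m$.
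\end{description}

\begin{lemma}\label{lem:expand}
Every model over $\Sigma$ can be expanded to a model of $\mathsf T^*$.
\end{lemma}
\begin{proof}
Choose $\eps$ so that every set $\{v : v \eps x\}$ is finite and every finite subset of $M$ is contained in one of them. Take an ultrafilter on $M$ that contains all the sets $\{x : a \eps x\}$. By recursion, interpret $f_\chi$ as a Skolem function, and let $d_\chi(\tuple a)$ say that $\{x : \chi(x,\tuple a)\}$ is in the ultrafilter. Then A1--A3 hold. In A4 the set $Y$ is finite and $\rhd$ is reflexive on it. Take $l \in Y$ with the largest number of $\rhd$-successors in $Y$. An element $m$ that could not be reached from $l$ in two steps would have as successors itself and all the successors of $l$, which is impossible. \qed
\end{proof}

\begin{lemma}\label{lem:special}
Every model $\N_0$ of $\mathsf T^*$ has an elementary extension $\N$ such that all branches over $\N$ are definable in $\N$.
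\end{lemma}
\begin{proof}
Let $\kappa$ be a regular cardinal larger than $|N_0|$ and $|\Sigma^*|$. We build a continuous elementary chain $(\N_\alpha)_{\alpha<\kappa}$ of models of size less than $\kappa$, and let $\N$ be its union. By A2, $\{\chi(x,\tuple a) : \N_\alpha \models d_\chi(\tuple a)\}$ is a complete type over $\N_\alpha$. Let $c_\alpha$ realize it in an elementary extension, and let $\N_{\alpha+1}$ be the substructure generated by $N_\alpha$ and $c_\alpha$. By A1 this is an elementary extension of $\N_\alpha$. By A3, $a \eps c_\alpha$ for all $a \in N_\alpha$.

First, the restriction to $N_\alpha$ of any relation definable in $\N$ is definable in $\N_\alpha$. This follows by induction on the first stage that contains the parameters. If that stage is $\gamma+1 > \alpha$, the relation is defined by some $\chi(c_\gamma,\tuple a,\tuple z)$ with $\tuple a$ in $N_\gamma$. On $N_\gamma$ it agrees with the relation defined by $d_\chi(\tuple a,\tuple z)$, to which the induction hypothesis applies.

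Second, a relation $Z$ on $N$ is definable in $\N$ if its restriction to each $N_\alpha$ is definable in $\N_\alpha$. Indeed, for a limit ordinal $\alpha$ the parameters of the definition lie in some earlier $N_\gamma$. By Fodor's Lemma, one $\gamma$ works for stationarily many $\alpha$. There are fewer than $\kappa$ formulas with parameters in $N_\gamma$, so one of them works for unboundedly many $\alpha$, and it defines $Z$.

Now let $T$ be a branch over $\N$, let $L = \lev(T)$, and let $B \supseteq T$ be definable and satisfy R1 and R2. Write $l \rhd m$ if $B$ has no tuple of the form $(l,t,m,m)$. By R2, $l \rhd m$ or $m \rhd l$ for all $l$ and $m$. Suppose that $(l,t)$ is a node of $T$, $m \in L$ and $l \rhd m$. By R3, $T$ contains a tuple $(l,t,m,u)$, and $u \neq m$. By coherence, $(m,u)$ is the only node of $T$ at level $m$. Taking $m = l$, we see that $T$ has exactly one node $(l,t_l)$ at each level $l$. Moreover, by R1,
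\begin{equation}\label{eq:determine}
\text{if } l,m \in L \text{ and } l \rhd m, \text{ then } t_m \text{ is the unique } u \text{ with } (l,t_l,m,u) \in B.
\end{equation}
Fix $\alpha$, and let $Y = \{v \in L : v \eps c_\alpha\}$, which contains $L \cap N_\alpha$. If $Y$ is nonempty, take $l$ as in A4. Using (\ref{eq:determine}) twice, we can define the function $m \mapsto t_m$ on $Y$ from $l$, $t_l$, $c_\alpha$ and the parameters of $L$ and $B$. By the first observation, the restriction to $N_\alpha$ of the graph of $m \mapsto t_m$ is definable in $\N_\alpha$. By the second, the whole graph is definable in $\N$. Finally, by R1 and R3, $T = \{(l,t,m,u) \in B : l,m \in L,\ t = t_l\}$. \qed
\end{proof}

\begin{theorem}\label{thm:branch}
The domain independent first order dependency $\Br$ is axiomatizable and compact, but it is not strongly first order.

More precisely, let $\Gamma \cup \{\phi\}$ be a set of sentences of $\FO(\Br)$. Let $\Sigma$ contain their symbols and those of the sentences $W_\gamma$, for $\gamma \in \Gamma$, and form $\Theta(\phi)$ over $\Sigma^*$. Then $\Gamma \models \phi$ if and only if the first order theory
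\begin{equation}\label{eq:complete}
\mathsf T^* \cup \{W_\gamma : \gamma \in \Gamma\} \cup \{\lnot\theta : \theta \in \Theta(\phi)\}
\end{equation}
is inconsistent.
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ has a model in which $\phi$ is false. Expand it by winning strategies for the members of $\Gamma$, and then by Lemma \ref{lem:expand} to a model of $\mathsf T^*$. Since $\phi$ has no winning strategy at all, the result satisfies (\ref{eq:complete}).

Conversely, suppose that (\ref{eq:complete}) has a model. By Lemma \ref{lem:special} it has a model $\N$ over which all branches are definable. The members of $\Gamma$ are true in $\N$, and $\phi$ has no definable winning strategy there. By Lemma \ref{lem:repair}, $\phi$ is false in $\N$.

For finite $\Gamma$ the theory (\ref{eq:complete}) can be enumerated effectively from $\Gamma$ and $\phi$, so $\Br$ is axiomatizable. For arbitrary $\Gamma$, an inconsistency uses $W_\gamma$ only for $\gamma$ in some finite $\Gamma_0 \subseteq \Gamma$. The argument of the first paragraph, with the unused symbols interpreted arbitrarily, then shows that $\Gamma_0 \models \phi$. So $\Br$ is compact. It is not strongly first order by Proposition \ref{prop:nonborel}. \qed
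\end{proof}

\section{Conclusions and Further Work}
For the domain independent first order dependencies that are closed under unions of chains, and for arbitrary ones taken together with their negations, the strongly first order families are exactly the axiomatizable ones. As soon as such a family adds any expressive power to First Order Logic, its entailment relation is $\Pi^1_2$-hard. The atom $\Br$ shows that this is not a general law of Team Semantics: one first order atom can lead beyond every Borel class of countable models and keep a complete proof system.

We have not characterized all the axiomatizable domain independent families. By Lemma \ref{lem:chain} their members are anchored, and the open case is that of anchored families that are not chain closed. It would be interesting to know whether compactness and axiomatizability coincide there too, and whether quantification over branches is the only source of examples.

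A second problem is to refine the lower bound. Anchored, chain closed families that are not strongly first order are all exactly as hard as Second Order Logic. For the other chain closed families we know only that entailment lies between $\Pi^1_2$ and second order validity, and we do not know how many degrees occur in this range.

Finally, all our results concern models of arbitrary cardinality, and the additional power of $\Br$ was exhibited on infinite models only. One may ask whether an axiomatizable family of first order dependencies can exceed First Order Logic already on finite models.

\end{document}
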